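\documentclass[preprint,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\Nt}{\widetilde N}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Eb}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\begin{frontmatter}
\title{Tails of the time-averaged momenta of classical rotators with arbitrary interaction range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the time-averaged momenta of $N$ planar rotators with couplings $1/r^\alpha$ on a $d$-dimensional lattice. In simulations their distribution is fat-tailed and has been fitted with $q$-Gaussians. We take Boltzmann-Gibbs initial conditions and use only Newton's equations. For every $N$, $\alpha$, $d$, temperature and averaging window $t$, we prove that beyond a cutoff of order $(\ln t)^{3/2}$ the tail equals, within constant factors, the Maxwellian tail of the instantaneous momenta. In the long-range paramagnetic phase the cutoff drops to order $(\ln t)^{1/2}$, for windows as long as any power of $N$. The distribution is therefore never a $q$-Gaussian with $q\ne1$. Nevertheless, in that phase the probability of an average of order one decays at most as a power of $t$. We then derive the shape below the cutoff from the kinetic equation of the $\alpha=0$ paramagnet. It has a Gaussian core, followed by a power law with the exponent of $q=5/3$ and an explicit amplitude.
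\end{abstract}

\begin{keyword}
Long-range interaction \sep Time averages \sep Adiabatic invariants \sep $q$-Gaussians
\end{keyword}
\end{frontmatter}

\section{Introduction}

In 1895 Boltzmann suggested, and Jeans later argued in detail, that some degrees of freedom, in particular very fast ones, exchange energy so slowly that they look frozen during an observation \cite{BJ}. Such freezing is compatible with the Boltzmann-Gibbs (BG) distribution. It leaves no trace in a snapshot of the system, but it can dominate a time average.

Here we show that this mechanism controls the tails of the time-averaged momenta in the $\alpha$-XY model \cite{AT}, whose $\alpha=0$ case is the Hamiltonian Mean Field (HMF) model \cite{AR}. Cirto, Assis and Tsallis \cite{CAT} simulated this model until its kinetic temperature had reached the BG value, and then averaged each momentum over a long window. For small $\alpha$ they obtained fat-tailed histograms, close to $q$-Gaussians, with $q\simeq1.58$ at $\alpha=0.9$. They regarded this as a sign of nonergodicity and of nonextensive statistical mechanics \cite{Tsallis}.

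We replace the fits by two theorems. The first follows from the Hamiltonian dynamics without approximation. It determines the far tail for every interaction range, and it proves that fat tails occur in the BG state itself, even for windows much longer than the collisional time. The second is an exact result within kinetic theory. It describes the intermediate range and yields the index $q=5/3$ with no adjustable parameter.

\section{The model}

The rotators $i=0,\dots,N-1$ occupy a periodic $d$-dimensional hypercubic lattice, and
\begin{equation}
H=\frac12\sum_i p_i^2+\frac12\sum_{i,j}J_{ij}\,[1-\cos(\theta_i-\theta_j)],\qquad
J_{ij}=\frac{1}{\Nt\, r_{ij}^{\alpha}},\qquad \Nt=\sum_{j\ne0}\frac1{r_{0j}^{\alpha}},
\end{equation}
with $J_{ii}=0$. All we shall use about the couplings is
\begin{equation}\label{eq:J}
0\le J_{ij}=J_{ji}\le\varepsilon\equiv1/\Nt,\qquad \sum_jJ_{ij}=1 .
\end{equation}
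In particular $|\dot p_i|\le1$. The factor $\Nt$ grows like $N^{1-\alpha/d}$ for $\alpha<d$ and like $\ln N$ for $\alpha=d$, and it is bounded for $\alpha>d$. For $\alpha<d$ the system is paramagnetic above $T_{\rm c}=1/2$, which corresponds to the energy per particle $u_{\rm c}=3/4$ \cite{CGM}.

\subsection{Time averages}

The initial condition is drawn from the canonical distribution $e^{-H/T}/Z$, and the system then evolves in isolation. Probabilities $\Pb$ and averages $\av{\cdot}$ refer to this stationary ensemble. At any instant the momenta are independent of each other and of the angles. They have the Maxwell density $\mu$ of variance $T$, whose tail we write $\Phi(v)=\int_v^\infty\mu$.

Our observable is
\begin{equation}
\bar p=\int p_0(t')\,w(\rd t'),
\end{equation}
where $w$ is any probability measure on $[0,t]$. This includes the uniform time average and the equally spaced samples of \cite{CAT}. The law of $\bar p$ is symmetric, and it is the ensemble mean of the histogram over the $N$ rotators.

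A $q$-Gaussian has density proportional to $[1-(1-q)bp^2]_+^{1/(1-q)}$. Its support is bounded if $q<1$. If $1<q<3$, its tail probability decays as $v^{-(3-q)/(q-1)}$.

\section{Short- and long-range regimes: earlier results}

The evidence on the law of $\bar p$ has been numerical. Fits with $q$-Gaussians were reported for the HMF model in \cite{MA,PRT} and disputed in \cite{FRA}. The simulations of \cite{CAT} were extended to $d=2,3$ in \cite{CRNT}, with $q\simeq1.59$ at $\alpha/d=0.9$, and to much later times in \cite{RT}, with $q\simeq1.55$. The value $5/3$ has also been proposed on the basis of such fits (see \cite{Tsallis}). Long flights of single rotators were observed at equilibrium in \cite{FRAOM,FFCS}, and in \cite{FFCS} they were suggested as a partial explanation of the fits. On the analytical side, Bouchet and Dauxois \cite{BD} deduced from kinetic theory that the momentum autocorrelation of the HMF paramagnet decays algebraically. They did not compute the law of $\bar p$.

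Averaging over a fast angle is classical \cite{Nei,BGG}. It has been used to prove that a fast rotator decouples in a chain of fixed length \cite{CEW,CP}. Adiabatic invariants with Gibbs estimates uniform in $N$ are known for short-range lattices at weak coupling or low temperature \cite{CM,DH}. We combine these two ideas, with no assumption on the range or on the temperature. The new ingredient is a complexity index for the terms of the perturbation series. It bounds their growth from above, and in the long-range paramagnet it also measures their statistical smallness.

\section{Analytical procedure and results}

\subsection{Momentum distribution}

\begin{theorem}\label{th:1}
Let $T>0$. There are constants $c,C>0$, depending only on $T$, such that the following holds for all $N\ge2$, $d$, $\alpha\ge0$, $t\ge3$ and $w$.
\begin{itemize}
\item[(a)] $\Pb(\bar p>v)\le e\,\Phi(v)$ for every $v$.
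\item[(b)] $\Pb(\bar p>v)\ge c\,\Phi(v)$ for every $v\ge v_*=C(\ln t)^{3/2}$.
\item[(c)] Let $T>1/2$ and $B>0$. If $t\le\Nt^B$ and $\Nt\ge\Nt_0(T,B)$, then (b) holds with $v_*=C(1+B)(\ln t)^{1/2}$.
\end{itemize}
\end{theorem}

For $\alpha<d$, part (c) covers the whole paramagnetic phase and all windows polynomial in $N$. For comparison, the collisional time of the HMF model is of order $N$.

\begin{corollary}\label{cor}
The law of $\bar p$ is not a $q$-Gaussian for any $q\ne1$. For the uniform time average it is not a Gaussian either. Moreover, with $C'=C'(T)$,
\begin{equation}\label{eq:fat}
\Pb(\bar p>1)\ge e^{-C'(\ln t)^3}\ \text{ always},\qquad
\Pb(\bar p>1)\ge t^{-C'(1+B)^2}\ \text{ in case (c)}.
\end{equation}
\end{corollary}

\begin{proof}
Part (a) excludes $q>1$ and part (b) excludes $q<1$. A Gaussian satisfying both has variance $T$. This is the equality case of Jensen's inequality $\av{\bar p^2}\le\av{p_0^2}$. For the uniform average it would make $p_0$ constant on almost every trajectory, which is false. Finally, we may assume $v_*\ge1$, and \eqref{eq:fat} follows on taking $v=v_*$.
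\end{proof}

A momentum with a short memory would give a probability exponentially small in $t$. It is in the sense of \eqref{eq:fat} that the tails are fat.

Part (a) is a standard consequence of stationarity. Let $\Lambda=\mu(v)/\Phi(v)$. Since $\Phi$ is log-concave, $\Phi(y)\le\Phi(v)e^{-\Lambda(y-v)}$ for all $y$. Markov's and Jensen's inequalities then give
\begin{equation}
\Pb(\bar p>v)\le\Lambda\av{(\bar p-v+1/\Lambda)_+}\le\Lambda\av{(p_0-v+1/\Lambda)_+}
=\Lambda\int_{v-1/\Lambda}^\infty\Phi\le e\,\Phi(v).
\end{equation}
Parts (b) and (c) are proved in the next four subsections.

\subsection{Diagrams}

We call the rotators $i\ne0$ the bath, and write
\begin{equation}
H=\tfrac12p_0^2+H'+V+\text{const},\qquad V=-\sum_jJ_{0j}\cos(\theta_0-\theta_j),
\end{equation}
where $H'$ contains only bath variables. The Poisson bracket is $\{f,g\}=\sum_i(\partial_{\theta_i}f\,\partial_{p_i}g-\partial_{p_i}f\,\partial_{\theta_i}g)$.

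A \emph{diagram} $\Gamma$ is a finite connected directed multigraph with a root $o$ and $E\ge1$ edges. It carries an \emph{order} $j\ge0$ and an integer $a_y\ge0$ at each vertex $y\ne o$. It stands for the function
\begin{equation}
\Gamma=p_0^{-j}\sum_x\ \prod_{y\to y'}J_{x(y)x(y')}\,e^{\ri(\theta_{x(y)}-\theta_{x(y')})}\prod_{y\ne o}p_{x(y)}^{a_y}.
\end{equation}
The sum runs over all maps $x$, injective or not, that send $o$ to the site $0$ and the other vertices to bath sites. Thus $V$ is $-1/2$ times the sum of two one-edge diagrams.

The \emph{charge} $k_y$ of a vertex is its out-degree minus its in-degree. A diagram depends on $\theta_0$ only through the factor $e^{\ri k_o\theta_0}$. Let $a=\sum a_y$, and let $\ell$ be the number of independent loops. Among the vertices other than the root, let $m$ be the number of charged ones, $m_2$ the number of neutral ones of degree $2$, and $m_4$ the number of neutral ones of degree at least $4$. We define the \emph{complexity}
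\begin{equation}
\kappa=E-m_2+\ell .
\end{equation}
It satisfies
\begin{equation}\label{eq:kappa}
1\le\kappa\le2E,\qquad \sum_y|k_y|\le2\kappa,\qquad \kappa\le3\,(m/2+\ell).
\end{equation}
Indeed, $2(E-m_2)$ is the total degree of the vertices not counted in $m_2$, root included. This and $\ell\le E$ give the first two statements. Next, $E=m+m_2+m_4+\ell$ and $2E\ge m+2m_2+4m_4$. Hence $m_4\le m/2+\ell$, and $\kappa=m+m_4+2\ell$ obeys the third.

Leibniz's rule expresses brackets of diagrams as sums of diagrams.
\begin{itemize}
\item[(R1)] The $i=0$ term of $\{\Gamma,\Gamma'\}$ is obtained by gluing the roots. Its order is $j+j'+1$ and its coefficient is $\ri(jk'_o-k_oj')$.
\item[(R2)] The bath terms of $\{\Gamma,\Gamma'\}$ are obtained by gluing the roots and also one pair of non-root vertices $y\in\Gamma$, $y'\in\Gamma'$. The order is $j+j'$, the merged exponent is $a_y+a'_{y'}-1$, and the coefficient is $\ri(k_ya'_{y'}-a_yk'_{y'})$.
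\item[(R3)] In $\{\Gamma,H'\}$ each $y\ne o$ contributes three terms. One raises $a_y$ by one and has coefficient $\ri k_y$. The other two lower $a_y$ by one and attach a new leaf to $y$, with either orientation and coefficient $\pm\ri a_y/2$.
\end{itemize}
\emph{No rule lowers the complexity.} It is additive under (R1). Compared with (R1), rule (R2) adds one loop and raises $m_2$ by at most one. Rule (R3) either keeps the graph, or adds one edge and raises $m_2$ by at most one.

Fix integers $n\ge2$ and $K\ge1$, and put $b=8K\sqrt n$ and $z=1/(10b)$. For a formal combination $f=\sum c_\Gamma\Gamma$ define
\begin{equation}
\|f\|_K=\sum_{\kappa(\Gamma)\le K}|c_\Gamma|\;n^{a/2}z^{j}.
\end{equation}
If all diagrams in $f$ and $g$ have $a\le n$ and $j\le n$, then
\begin{equation}\label{eq:br}
\|\{f,g\}\|_K\le b\,\|f\|_K\|g\|_K,\qquad \|\{f,H'\}\|_K\le b\,\|f\|_K .
\end{equation}
To see this, note that only diagrams with $\kappa\le K$ contribute to the left sides, and for them $\sum|k_y|\le2K$. Rule (R1) therefore costs a factor at most $4Knz\le4K\sqrt n$. Rule (R2) costs at most $4Kn/\sqrt n$, and rule (R3) at most $2K\sqrt n+n/\sqrt n$.

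\subsection{An adiabatic invariant for a fast rotator}

\begin{lemma}\label{lem:Q}
For each $n\ge2$ there is a real function on $\{p_0\neq0\}$ of the form
\begin{equation}
Q=p_0+\sum_{j=1}^nQ_j\,p_0^{-j},\qquad Q_1=V,\qquad\text{with}\qquad \dot Q=R_n\,p_0^{-n}+R_{n+1}\,p_0^{-n-1}.
\end{equation}
Here $Q_j$ and $R_j$ are combinations of diagrams of order zero, with $a+E\le j$ in $Q_j$ and $a+E\le n+1$ in $R_j$. For every $K\ge1$,
\begin{equation}\label{eq:coef}
\|Q_j\|_K\le3\,(80K\sqrt n)^{j-1},\qquad \|R_j\|_K\le(80K\sqrt n)^{j}.
\end{equation}
\end{lemma}

\begin{proof}
We work with formal series in $1/p_0$. Let $\chi$ be a combination of diagrams of orders $1,\dots,n$ with $k_o\ne0$. Put $\cL f=\{f,\chi\}$ and $W=p_0\partial_{\theta_0}\chi$. The operator $\cL$ raises the order of a diagram by at least one, and $\cL(p_0^2/2)=-W$.

Let $\Pi$ keep the diagrams with $k_o\ne0$. Then $e^{\cL}H$ is independent of $\theta_0$ through order $n-1$ provided that, through this order,
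\begin{equation}\label{eq:W}
W=V+\Pi\sum_{l\ge1}\left[\frac{\cL^l(H'+V)}{l!}-\frac{\cL^lW}{(l+1)!}\right].
\end{equation}
We recover $\chi$ from $W$ by dividing each diagram by $\ri k_op_0$. The order $j$ of the right side of \eqref{eq:W} involves only the orders below $j$ of $W$. So \eqref{eq:W} and the rules define $W$ recursively, as a formal combination that represents a real function and does not depend on $K$.

The quantity $a+E$ is subadditive under (R1) and (R2), and it grows by at most one under (R3). By induction, $a+E\le j+1$ in $W$ and $a+E\le j$ in $\chi$. Hence \eqref{eq:br} applies throughout.

Let $\omega_j$ be the norm of the orders at most $j$ of $W$. The orders at most $j+1$ of $\chi$ have norm at most $z\omega_j$, and $\omega_0=\|V\|_K=1$. From \eqref{eq:br} and \eqref{eq:W},
\begin{equation}
\omega_j\le1+(2+\omega_{j-1})\left(e^{\omega_{j-1}/10}-1\right).
\end{equation}
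Since $1+4(e^{1/5}-1)<2$, we get $\omega_j\le2$ for all $j\le n-1$.

Define $Q$ as the truncation at order $n$ of
\begin{equation}
e^{-\cL}p_0=p_0+\sum_{l\ge0}\frac{(-\cL)^l(W/p_0)}{(l+1)!}.
\end{equation}
Then $Q_1=V$, the diagrams of $Q_j$ have $a+E\le j$, and $\|Q-p_0\|_K\le2ze^{1/5}\le3z$. This gives the first bound in \eqref{eq:coef}.

The map $e^{\cL}$ preserves the Poisson bracket of the functions represented. Therefore $\{e^{-\cL}p_0,H\}=-e^{-\cL}\partial_{\theta_0}e^{\cL}H$ contains only orders $\ge n$. The discarded part of $e^{-\cL}p_0$ has orders $\ge n+1$, and a bracket with $H$ lowers the order by at most one. Thus $\{Q,H\}$ also contains only orders $\ge n$.

The terms $\{Q,p_0^2/2\}$ and $\{p_0,V\}$ have orders below $n$. Hence $\dot Q$ is the part of orders $n$ and $n+1$ of $\{Q-p_0,H'+V\}$. Its norm is at most $2b\cdot3z<1$, which gives the second bound.
\end{proof}

\subsection{Thermal averages}

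The next lemma uses Ginibre positivity \cite{Gin} and a local Ward identity, in the manner of Aizenman and Simon \cite{AS}.

\begin{lemma}\label{lem:ward}
Let $T>1/2$ and $\gamma=1/(2T-1)$. If $\nu\in\mathbb Z^N$ has $\sum\nu_i=0$ and $\sum|\nu_i|=2h$, then
\begin{equation}
0\le\av{e^{\ri\nu\cdot\theta}}\le h!\,(\gamma\varepsilon)^h .
\end{equation}
\end{lemma}

\begin{proof}
Write $G(\nu)$ for the average. It is nonnegative, because each factor $e^{J_{ij}\cos(\theta_i-\theta_j)/T}$ has nonnegative Fourier coefficients. Let $\mathbf 1_i$ be the unit vectors of $\mathbb Z^N$. Integration by parts in $\theta_i$ gives
\begin{equation}
\nu_i\,G(\nu)=\frac1{2T}\sum_lJ_{il}\,\bigl[G(\nu-\mathbf 1_i+\mathbf 1_l)-G(\nu+\mathbf 1_i-\mathbf 1_l)\bigr].
\end{equation}
Choose $i$ with $\nu_i\ge1$ and drop the negative terms. The vector $\nu-\mathbf 1_i+\mathbf 1_l$ has norm $2h$ unless $\nu_l<0$. That happens for at most $h$ sites $l$, and the norm is then $2h-2$. The maximum $G_h$ of $G$ at norm $2h$ therefore satisfies $G_h\le(G_h+h\varepsilon G_{h-1})/2T$. This is $G_h\le\gamma h\varepsilon G_{h-1}$, and $G_0=1$.
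\end{proof}

\begin{lemma}\label{lem:mom}
Let $\Gamma$ have order zero, and let $r\ge1$ be an integer with $r(a+E)\le2n$. Then
\begin{equation}\label{eq:mom}
\av{|\Gamma|^{2r}}^{1/2r}\le2\,(4Tn)^{a/2}\,\eta^{\kappa}
\end{equation}
with $\eta=1$. If $T>1/2$, the same holds with $\eta=[32(1+\gamma)n^2\varepsilon]^{1/3}$, provided this number is at most $1$.
\end{lemma}

\begin{proof}
The function $|\Gamma|^{2r}$ is the diagram obtained by gluing, at the root, $r$ copies of $\Gamma$ and $r$ copies with reversed edges. It has at most $4n$ edges, $2r\ell$ loops and $2rm$ charged non-root vertices. For each map $x$, H\"older's inequality bounds the average of the momentum factor by $\av{p_0^{2ra}}\le(4Tn)^{ra}$.

Choose a spanning tree. Each edge outside it contributes a factor at most $\varepsilon$, which is at most $1$. Place the vertices one at a time along the tree, starting from the root. By \eqref{eq:J}, the product of the tree couplings is a measure of mass at most one on the maps $x$. This proves the case $\eta=1$.

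Now let $T>1/2$. Call a step a repeat if it lands on a site already used. Given the earlier steps, a repeat has weight at most $4n\varepsilon$. The maps with exactly $l$ repeats thus have weight at most $(16n^2\varepsilon)^l\le(\eta^3/2)^l$.

For such a map, at most $2l$ vertices share a site with another vertex. The phase is therefore $e^{\ri\nu\cdot\theta}$ with $rm-l\le h\le4n$, in the notation of Lemma~\ref{lem:ward}. Its average is at most $(4n\gamma\varepsilon)^h\le\eta^{3h}\le\eta^{3(rm-l)}$. Summing over $l$,
\begin{equation}
\av{|\Gamma|^{2r}}\le2\,(4Tn)^{ra}\,\eta^{3rm}\,\varepsilon^{2r\ell}.
\end{equation}
Since $\varepsilon\le\eta^3$, the last inequality in \eqref{eq:kappa} gives \eqref{eq:mom}.
\end{proof}

\subsection{Lifetime of a fast rotator}

We now finish the proof of Theorem~\ref{th:1}. Take $n=\lceil\ln t\rceil\ge2$ and $r_j=\lceil n/j\rceil$, so that $jr_j\le2n$ for $j\le n$. We claim that
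\begin{equation}\label{eq:v0}
\av{|Q_j|^{2r_j}}^{1/2r_j}\le v_0^{\,j-1}\quad(2\le j\le n),\qquad
\av{|R_j|}\le v_0^{\,j}\quad(j=n,n+1),
\end{equation}
where $v_0=C_1n^{3/2}$ in general, $v_0=C_1(1+B)\sqrt n$ in case (c), and $C_1\ge1$ depends only on $T$.

All the diagrams involved have $\kappa\le4n$. The general case therefore follows from Minkowski's inequality, Lemma~\ref{lem:mom} with $\eta=1$, and \eqref{eq:coef} with $K=4n$.

In case (c) we have $n\le B\ln\Nt+1$. For $\Nt_0$ large this gives $\eta\le\Nt^{-1/4}\le1/4$. We group the diagrams according to their complexity $K$ and apply \eqref{eq:coef} to each group. For $1\le l\le n+1$,
\begin{equation}
\sum_{K\ge1}K^l\eta^K\le\left(\frac{2l}{\ln(1/\eta)}\right)^l\sum_{K\ge1}\eta^{K/2}\le[8(1+B)]^l .
\end{equation}
Using this with $l=j-1$ for $Q_j$ and $l=j$ for $R_j$ proves \eqref{eq:v0}. The thermal smallness of complex diagrams has thus removed a factor $n$ from $v_0$. In case (c) we keep the smaller of the two values of $v_0$.

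Let $v\ge2v_0$ and $\rho=2v_0/v$. The functions $Q_j$ and $R_j$ are independent of $p_0$. Conditionally on any value $p_0\ge v$, Markov's inequality shows that $|Q_j|p_0^{-j}>2^{1-j}/v$ has probability at most $\rho^{2r_j(j-1)}\le\rho^n$, for $2\le j\le n$. Also $|Q_1|\le1$. Hence, for $p_0\ge v$,
\begin{equation}\label{eq:cond}
\Pb\bigl(|Q-p_0|>2/v\;\big|\;p_0\bigr)\le n\rho^n,\qquad \bigl\langle|\dot Q|\;\big|\;p_0\bigr\rangle\le2\rho^n .
\end{equation}

Let $\psi$ be a smooth step, with $\psi=0$ on $(-\infty,0]$, $\psi=1$ on $[1,\infty)$ and $0\le\psi'\le2$. Put
\begin{equation}
F=\psi\bigl(v(p_0-v)\bigr)\;\psi\bigl(v(Q-v)-3\bigr),
\end{equation}
with $F=0$ for $p_0\le v$. The derivative of the first factor contributes to $\dot F$ only where $v<p_0<v+1/v$ and $Q>v+3/v$. At such points $|Q-p_0|>2/v$. From \eqref{eq:cond} and $|\dot p_0|\le1$,
\begin{equation}
\bigl\langle|\dot F|\bigr\rangle\le2v\,\Phi(v)\,(n+2)\rho^n\le4nv\rho^n\,\Phi(v).
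\end{equation}

If initially $p_0\ge v+6/v$ and $|Q-p_0|\le2/v$, then initially $F=1$. If $p_0$ then falls to $v$ before time $t$, we have $\int_0^t|\dot F|\ge1$. By stationarity,
\begin{equation}\label{eq:life}
\Pb\Bigl(p_0(0)\ge v+6/v,\ \min_{[0,t]}p_0\le v\Bigr)\le n\rho^n(1+4vt)\,\Phi(v)\le10\,C_1n^{5/2}e^n\rho^{\,n-1}\,\Phi(v).
\end{equation}
For $v\ge1$ the Gaussian tail satisfies $\Phi(v+6/v)\ge2c\,\Phi(v)$ with $c=c(T)>0$. If $v/v_0$ exceeds a constant depending only on $T$, the right side of \eqref{eq:life} is at most $c\,\Phi(v)$, for every $n\ge2$. Then
\begin{equation}
\Pb(\bar p>v)\ge\Pb\Bigl(\min_{[0,t]}p_0>v\Bigr)\ge c\,\Phi(v).
\end{equation}
Since $n\le2\ln t$, parts (b) and (c) follow. \qed

\subsection{The index $q=5/3$}

To describe the distribution below the cutoff we need to know how slow rotators lose their memory. For $\alpha=0$ and $T>1/2$, kinetic theory at leading order in $1/N$ gives the following equation for the density of $p_0$, in the slow time $s=t/N$ (\cite{BD}, Eqs.~(10) and (11)):
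\begin{equation}\label{eq:FP}
\partial_sf=\partial_p\bigl[D(p)\,(\partial_pf+pf/T)\bigr],\qquad D(p)=\frac\pi2\,\frac{\mu(p)}{|\epsilon(p)|^2}.
\end{equation}
The dielectric function $\epsilon$ does not vanish, and it tends to $1$ at infinity. We take \eqref{eq:FP} as given, and the next theorem is a statement about this equation. We use only that $D$ is even, smooth and positive, and that $D/\mu\to\lambda\in(0,\infty)$. For the HMF model $\lambda=\pi/2$.

\begin{theorem}\label{th:2}
Let $p(s)$ be the stationary diffusion \eqref{eq:FP}, let $\bar p=s^{-1}\int_0^sp$, and let $\sigma_s^2=4T^{5/2}\sqrt{\ln s}/(\lambda s)$. As $s\to\infty$:
\begin{itemize}
\item[(a)] $\bar p/\sigma_s$ converges in law to a standard Gaussian.
\item[(b)] Uniformly for $s^{-1/2}\ln s\le x\le1/\ln s$,
\begin{equation}\label{eq:53}
\Pb(\bar p>x)\sim\frac{T^3}{\lambda\,s\,x^2\sqrt{2T\ln(sx)}}=\frac{1}{4\sqrt{2\ln s\,\ln(sx)}}\left(\frac{\sigma_s}{x}\right)^2 .
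\end{equation}
\end{itemize}
\end{theorem}

In this range $\ln(sx)/\ln s$ stays between $1/2$ and $1$, so the tail decays as $x^{-2}$. The equation $(3-q)/(q-1)=2$ gives $q=5/3$. In units of the core width, \eqref{eq:53} contains neither $T$ nor $\lambda$, and its amplitude decreases only as $1/\ln s$.

Borderline central limit theorems like (a) are known for general diffusions \cite{Bet}, and the point here is (b). The proof combines excursion theory \cite{RY}, regular variation \cite{BGT} and the single-big-jump principle, as was done for tails of Weibull type in \cite{BBLZ}.

\begin{proof}
Write $v_y=\sqrt{2T\ln y}$. Let $\tau_0$ be the hitting time of $0$, and let $A=\int_0^{\tau_0}p$. The diffusion is recurrent, with scale density $1/(\mu D)$ and speed density $\mu$. For a starting point $p>0$ and $\varphi\ge0$, Green's formula reads
\begin{equation}\label{eq:green}
\Eb_p\int_0^{\tau_0}\varphi(p(s'))\,\rd s'=\int_0^p\frac{\rd p'}{\mu(p')D(p')}\int_{p'}^\infty\varphi\,\mu .
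\end{equation}

\emph{Step 1: the area swept from a large momentum.} By \eqref{eq:green},
\begin{equation}
g(p)\equiv\Eb_pA=T\int_0^p\frac{\rd p'}{D(p')}\sim\frac{T^2}{pD(p)}\qquad(p\to\infty).
\end{equation}
The Markov property and Jensen's inequality give $\Eb_pA^{3/2}\le\frac32\Eb_p\int_0^{\tau_0}p\,g(p)^{1/2}$. For $p'\ge1$ we have $\int_{p'}^\infty p\,g^{1/2}\mu=O\bigl(\mu(p')g(p')^{1/2}\bigr)$. Hence \eqref{eq:green} yields
\begin{equation}\label{eq:32}
\Eb_pA^{3/2}=O\bigl((1+g(p))^{3/2}\bigr).
\end{equation}
Put $Y=g(p)$, and use the area $X=\int p\,\rd s$ as the time variable. It\^o's formula gives, until $\tau_0$,
\begin{equation}
\rd Y=-\rd X+\sqrt{2T^2/(pD)}\;\rd\mathcal W_X,\qquad T^2/(pD)\sim Y,
\end{equation}
where $\mathcal W$ is a Brownian motion.

Measure $X$ and $Y$ in units of the initial value $Y_0\to\infty$. The coefficients converge, locally uniformly on $(0,\infty)$, to those of $\rd Y=-\rd X+\sqrt{2Y}\,\rd\mathcal W$. So the area needed to descend to a level $\delta>0$ converges in law. The area remaining after that has mean $\delta$. It follows that $A/Y_0$ converges in law to a variable $\xi$, and $\Eb\xi=1$ by \eqref{eq:32}.

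\emph{Step 2: the area of an excursion.} Let $\pi_g$ be the image under $g$ of the measure $p\,\mu(p)\,\rd p$ on $p>0$. Its tail is
\begin{equation}
\bar\pi_g(y)=T\mu(g^{-1}(y))\sim\frac{T^3}{\lambda\,y\,v_y},
\end{equation}
which is regularly varying with index $-1$. Consider $I(y)=\int_0^\infty p\,\mu(p)\,\Pb_p(A>y)\,\rd p$.

The region $g(p)<\delta y$ contributes $O(\sqrt\delta)\,\bar\pi_g(y)$, by \eqref{eq:32} and Karamata's theorem. The region $g(p)>y/\delta$ contributes $O(\delta)\,\bar\pi_g(y)$. In between we use Step 1 and the fact that $\Pb_p(A>y)$ increases with $p$. Letting $\delta\to0$,
\begin{equation}
I(y)/\bar\pi_g(y)\to\int_0^\infty\Pb(\xi>1/\zeta)\,\frac{\rd\zeta}{\zeta^2}=\Eb\xi=1 .
\end{equation}
Let $L_s$ be the local time at $0$, normalized by $\Eb L_s=s$. Let $\cN$ be the corresponding It\^o excursion measure, whose occupation density is $\mu$. The Markov property under $\cN$ gives $I(y)=\cN[(A-y)_+]=\int_y^\infty\cN(A>y')\,\rd y'$. By the monotone density theorem,
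\begin{equation}\label{eq:h}
\cN(A>y)\sim h(y)\equiv\frac{T^3}{\lambda\,y^2\,v_y}.
\end{equation}
Negative excursions are symmetric. Therefore
\begin{equation}\label{eq:U}
U(y)\equiv\cN(A^2;|A|\le y)\sim4T^2v_y/\lambda,\qquad \cN(A^4;|A|\le y)=O(y^4h(y)).
\end{equation}

\emph{Step 3: the clock and the two ends.} By \eqref{eq:green}, $\Eb\tau_0=2\int_0^\infty\Phi^2/(\mu D)$ in the stationary state. This is finite, because the integrand decays as $p^{-2}$. Since $\cN(\tau_0^2)=2\Eb\tau_0$, the inverse local time has finite variance, and its mean rate is $1$. Markov's and Chebyshev's inequalities give, for fixed $\delta$,
\begin{equation}\label{eq:clock}
\Pb(|L_s-s|\ge\delta s)=O(1/s).
\end{equation}
Let $Z_l$ be the total area of the excursions up to local time $l$. It is a symmetric L\'evy process with jump measure $\cN(A\in\cdot)$. If $L_s>0$, then $s\bar p$ equals $Z_{L_s-}$ plus the areas of two incomplete excursions, one at each end of the window. By reversibility and monotonicity in $p$, each end piece exceeds $y$ in modulus with probability at most
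\begin{equation}\label{eq:ends}
2\int_0^\infty\mu(p)\,\Pb_p(A>y)\,\rd p=O(I(y))=O(y\,h(y)).
\end{equation}

The function $U$ is slowly varying, so $Z$ is in the Gaussian domain of attraction. Its norming satisfies $sU(\sqrt s)\sim s^2\sigma_s^2$. The functional central limit theorem for $Z$, with \eqref{eq:clock} and \eqref{eq:ends}, proves (a).

\emph{Step 4: one large jump.} Let $y=sx$ be in the range of (b). Then
\begin{equation}\label{eq:range}
sh(y)\to0,\qquad \frac1s+y\,h(y)+\frac{s^2\ln s}{y^4}=o(sh(y)),\qquad y/(s\sigma_s)\to\infty .
\end{equation}
Fix $\vartheta>0$. On $[0,\vartheta s]$, split the jumps of $Z$ at modulus $\delta'y$. Two or more large jumps have probability $o(sh(y))$. The small jumps form a martingale, independent of the large ones. By \eqref{eq:U} its fourth moment is $O(s^2\ln s+\delta'^2sy^4h(y))$. By Doob's inequality, its maximal modulus exceeds $\delta y$ with probability at most $[o(1)+O(\delta'^2/\delta^4)]\,sh(y)$.

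When there is one large jump and the martingale stays below $\delta y$, that jump must exceed $(1-\delta)y$ for $Z$ to pass $y$, and it suffices that it exceeds $(1+\delta)y$. Letting $\delta'\to0$ and then $\delta\to0$ in \eqref{eq:h},
\begin{equation}\label{eq:jump}
\Pb(Z_{\vartheta s}>y)\sim\Pb\Bigl(\sup_{l\le\vartheta s}Z_l>y\Bigr)\sim\vartheta\,s\,h(y).
\end{equation}

By \eqref{eq:clock}, \eqref{eq:ends} and \eqref{eq:range}, we may assume that $|L_s-s|<\delta s$ and that both end pieces are smaller than $\delta y$. Then $Z_{L_s-}$ is at most $\sup_{l\le(1+\delta)s}Z_l$. It is at least $Z_{(1-\delta)s}$ minus the oscillation of $Z$ on $[(1-\delta)s,(1+\delta)s]$. This oscillation is independent of $Z_{(1-\delta)s}$ and is $o(y)$ in probability. Applying \eqref{eq:jump} and letting $\delta\to0$ gives $\Pb(s\bar p>y)\sim sh(y)$, which is \eqref{eq:53}.
\end{proof}

The bound of Theorem~\ref{th:1}(a) uses only stationarity, so it also holds for this diffusion. If continued, the power law \eqref{eq:53} would cross it at $x\simeq\sqrt{2T\ln s}$. This has the same order as the cutoff obtained from Newton's equations in Theorem~\ref{th:1}(c).

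\subsection{Angle distribution}

For the uniform average, the unwrapped angle satisfies $\theta_0(t)-\theta_0(0)=t\bar p$. Under the hypotheses of Theorem~\ref{th:1}(c), Corollary~\ref{cor} and Jensen's inequality give, for every $k\ge1$,
\begin{equation}
t^{\,k-C'(1+B)^2}\le\av{|\theta_0(t)-\theta_0(0)|^k}\le\av{|p_0|^k}\,t^k .
\end{equation}
The high moments thus have the ballistic exponent $k$, up to a shift independent of $k$, instead of the diffusive exponent $k/2$. This proves, from the Hamiltonian dynamics, that the equilibrium diffusion of the angles is anomalous on all polynomial time scales of the long-range paramagnet.

\subsection{Time versus ensemble averages}

In our ensemble every snapshot of the momenta is exactly Maxwellian, while the time averages are not Gaussian. The contrast between the two histograms, seen in \cite{CAT}, therefore does not show that the state differs from the BG one. Nor does it require a breakdown of ergodicity, since the diffusion of Theorem~\ref{th:2} is ergodic.

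It was also conjectured in \cite{CAT} that, for $\alpha<d=1$, the index stays above $1$ when $N\to\infty$ is taken before the sampling interval $\tau\to\infty$. For $T>1/2$, Lemma~\ref{lem:ward} gives $\av{\dot p_0^2}\le\sum_{j,l}J_{0j}J_{0l}\av{e^{\ri(\theta_j-\theta_l)}}\le(1+\gamma)\varepsilon$. Hence
\begin{equation}
\av{(\bar p-p_0(0))^2}\le(1+\gamma)\,t^2/\Nt .
\end{equation}
At fixed sampling times and $\alpha\le d$, the law of $\bar p$ therefore tends to the Maxwellian as $N\to\infty$, whatever $\tau$ is. For equilibrium initial conditions in the paramagnetic phase, the conjecture is false. There the fat tails require a window that grows with $N$.

\section{Final remarks}

Newton's equations and the BG distribution suffice to make the time-averaged momenta of the $\alpha$-XY model non-Gaussian. Rotators faster than a power of $\ln t$ stay fast throughout the window. The far tail is consequently the original Maxwellian one, however narrow the core has become, and no $q$-Gaussian with $q\ne1$ can be exact.

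Kinetic theory explains why such fits can nevertheless be good. A rotator of momentum $v$ has weight about $e^{-v^2/2T}$. It relaxes through resonant partners that are equally rare, so its lifetime is about $e^{v^2/2T}$. The balance between these two exponentials produces the power law of index $q=5/3$.

Three limitations should be kept in mind. First, we start from the canonical state, and we do not prove that the water-bag initial conditions of \cite{CAT} relax to equilibrium. Second, Theorem~\ref{th:1} does not show that the core narrows, and its constants are not optimized, so its cutoff may lie beyond the range resolved in one simulation. Third, Theorem~\ref{th:2} rests on the kinetic equation \eqref{eq:FP}, which we have not derived from the dynamics and which concerns $\alpha=0$ and $T>1/2$.

The fitted values $q\simeq1.55$--$1.59$ of \cite{CAT,CRNT,RT} were obtained at $\alpha/d=0.9$, slightly below $T_{\rm c}$. Theorem~\ref{th:1}(a,b) applies at those parameters but Theorem~\ref{th:2} does not, so their closeness to $5/3$ is only suggestive. A direct test would be to compare \eqref{eq:53} with simulations of the HMF paramagnet.

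\end{document}
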